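\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\A}{{\mathbf A}}
\newcommand{\LL}{{\mathcal L}_{\A,a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}
\title[Time decay with critical potentials in $2D$]{A short proof of time decay for planar Schr\"odinger flows with critical electromagnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^1-L^\infty$ decay theorem of Fanelli, Felli, Fontelos and Primo for scaling invariant electromagnetic Schr\"odinger equations in two dimensions. It uses no asymptotic expansion of eigenvalues or eigenfunctions, and it applies to all bounded angular coefficients.
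\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Schr\"odinger equation
\begin{equation}\label{eq:schro}
iu_t=\LL u,\qquad
\LL=\bigg(-i\nabla+\frac{\A\big(\frac{x}{|x|}\big)}{|x|}\bigg)^{\!2}+\frac{a\big(\frac{x}{|x|}\big)}{|x|^2},\qquad x\in\R^2,
\end{equation}
with $a\in L^\infty(\Sone,\R)$ and $\A\in L^\infty(\Sone,\R^2)$. We use polar coordinates $x=r(\cos\theta,\sin\theta)$ and identify $\Sone$ with $\R/2\pi\Z$. The field $\A$ is assumed to be transversal, which means that
\begin{equation}\label{eq:transversality}
\A(\theta)=A(\theta)(-\sin\theta,\cos\theta)
\end{equation}
for a real function $A$. Formally, $\LL=-\partial_r^2-r^{-1}\partial_r+r^{-2}L$, where the spherical operator $L$ is
\[
L=L_0+a(\theta),\qquad L_0=(-i\partial_\theta+A(\theta))^2 .
\]
Both $L_0$ and $L$ are self-adjoint on $L^2(\Sone)$, with form domain $H^1(\Sone)$ and compact resolvent. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $L$, and let $\{\psi_j\}_{j\geq1}$ be a corresponding orthonormal basis of eigenfunctions. Each $\psi_j$ belongs to $H^1(\Sone)$ and is therefore bounded.

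We suppose throughout that $\mu_1\geq0$, and we put $\nu_j=\sqrt{\mu_j}$. The form
\begin{equation}\label{eq:form}
Q(u)=\int_{\R^2}\bigg(\Big|\Big(-i\nabla+\frac{\A}{|x|}\Big)u\Big|^2+\frac{a}{|x|^2}|u|^2\bigg)dx,
\qquad u\in C_c^\infty(\R^2\setminus\{0\}),
\end{equation}
is then nonnegative and closable, and $\LL$ denotes the self-adjoint operator associated with its closure. For Lipschitz $\A$ this is the Friedrichs extension used in \cite{FFFP2}.

Let $I_\nu$ be the modified Bessel function. For $\Re z>0$, define the operator $K(z)=I_{\sqrt L}(z)$ on $L^2(\Sone)$ by $K(z)\psi_j=I_{\nu_j}(z)\psi_j$. Separation of variables gives, for $\Re\tau>0$ and $u,v\in C_c(\R^2)$,
\begin{equation}\label{eq:representation}
\langle e^{-\tau\LL}u,v\rangle=\frac1{2\tau}\int_0^\infty\!\!\int_0^\infty e^{-\frac{r^2+\rho^2}{4\tau}}
\Big\langle K\Big(\frac{r\rho}{2\tau}\Big)u(\rho,\cdot),v(r,\cdot)\Big\rangle_{L^2(\Sone)}r\rho\,dr\,d\rho .
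\end{equation}
This is the representation formula of \cite[Theorem 1.3]{FFFP1} in complex time, and it is an instance of the functional calculus on cones \cite{CT}. Appendix \ref{sec:appendix} contains its derivation. It reduces time decay to a bound for $K(z)$ from $L^1(\Sone)$ to $L^\infty(\Sone)$.

Fanelli, Felli, Fontelos and Primo proved the $|t|^{-1}$ decay of the flow first for the Aharonov--Bohm field \cite{FFFP1}, and then for all $a,\A\in W^{1,\infty}$ with $\mu_1>0$ \cite[Theorem 1.1]{FFFP2}. Their proof of the general case rests on asymptotic expansions of $\mu_j$ and $\psi_j$. These come from a WKB construction when the flux is not in $\frac12\Z$, and from separate fixed point and reflection arguments when it is. The series for the kernel is then compared term by term with the Aharonov--Bohm series.

For $a\equiv0$, an explicit kernel computed by Fanelli, Zhang and Zheng \cite{FZZ} and by Gao, Yin, Zhang and Zheng \cite{GYZZ} gives a short proof. For $a\not\equiv0$, dispersive estimates have also been deduced from $L^p$ bounds for intertwining operators, whose construction in \cite{FSWZZ} again uses the asymptotics of the eigenvalue clusters. See also \cite{DGZ} for $L^p$ bounds on wave operators. Smooth potentials on cones of dimension at least three are treated in \cite{JZ} by means of a Hadamard parametrix.

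We show that the spectral asymptotics can be dispensed with. The result is the following.

\begin{Theorem}\label{thm:main}
Let $a\in L^\infty(\Sone,\R)$ and $\A\in L^\infty(\Sone,\R^2)$ satisfy \eqref{eq:transversality} and $\mu_1\geq0$. There is a constant $C=C(\A,a)$ such that
\begin{equation}\label{eq:main}
\big\|e^{-it\LL}u_0\big\|_{L^\infty(\R^2)}\leq\frac{C}{|t|}\,\|u_0\|_{L^1(\R^2)}
\end{equation}
for all $t\neq0$ and all $u_0\in L^1(\R^2)\cap L^2(\R^2)$.
\end{Theorem}

This contains \cite[Theorem 1.1]{FFFP2}. Neither the Lipschitz regularity nor the strict positivity of $\mu_1$ assumed there is needed.

In Section \ref{sec:spectral} we express $F(\sqrt L)-F(\sqrt{L_0})$ as a Cauchy integral over the boundary of a horizontal half-strip. The resolvent identity then bounds its kernel by an $L^2$ norm of $F$. In Section \ref{sec:proof} we take $F(\nu)=e^{-\Re z}I_\nu(z)$. As a function of the \emph{order} $\nu$, this is a Fourier transform plus a term of size $1/|\nu|$, so Plancherel's theorem bounds its $L^2$ norm uniformly in $z$.

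The idea of comparing with the Aharonov--Bohm operator of the same flux is due to \cite{FFFP2}. Our treatment of that operator, Lemma \ref{lem:ab}, is a condensed version of the computation in \cite{FZZ,GYZZ}. Cauchy integrals of resolvents are a standard tool of perturbation theory \cite{K}, and they serve in \cite{FFFP2} to count eigenvalues. Integration in a complex angular momentum goes back to the Watson transformation, and perturbative comparisons of spectral kernels on compact manifolds appear for instance in \cite{FS,HS}. The contribution of this note is the combination of Lemmas \ref{lem:comparison} and \ref{lem:bessel}, which we have not found in the literature. Apart from basic analysis, the proof quotes only the Hankel transform and two classical integral formulas for Bessel functions.

\section{Functions of the spherical operators}\label{sec:spectral}

For an operator $T$ on $L^2(\Sone)$, we write $\|T\|_{p\to q}$ for the best constant in the inequality $\|Tf\|_{L^q}\leq C\|f\|_{L^p}$, $f\in L^2(\Sone)$. The letter $C$ stands for constants that depend only on $\A$ and $a$.

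The operator $L_0$ can be diagonalized explicitly. Let $\alpha\in[0,1)$ be the fractional part of the flux $\frac1{2\pi}\int_0^{2\pi}A$. Then $g(\theta)=\exp\big(i\int_0^\theta(\alpha-A(s))\,ds\big)$ is $2\pi$-periodic and $|g|=1$. The functions
\[
e_k(\theta)=\frac1{\sqrt{2\pi}}\,g(\theta)e^{ik\theta},\qquad k\in\Z,
\]
form an orthonormal basis, and $(-i\partial_\theta+A)e_k=(k+\alpha)e_k$. Thus
\[
\sqrt{L_0}\,e_k=\omega_ke_k,\qquad \omega_k=|k+\alpha|.
\]
Fix a number $c\in[1,2]$ different from every $\nu_j$ and every $\omega_k$. Let
\[
\Omega=\{\nu\in\C:\ \Re\nu>c,\ |\Im\nu|<1\},
\]
and let $\Gamma$ be its positively oriented boundary. The purpose of this section is the following comparison.

\begin{Lemma}\label{lem:comparison}
If $F$ is an entire function that is bounded on $\Omega$, then
\[
\big\|F(\sqrt L)-F(\sqrt{L_0})\big\|_{1\to\infty}\leq C\Big(\max_{[0,c]}|F|+\|F\|_{L^2(\Gamma)}\Big).
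\]
\end{Lemma}

\begin{remark}
The contour $\Gamma$ meets the real axis only at $c$, so it never has to separate the large eigenvalues from one another. This is why integer and half-integer fluxes, for which those eigenvalues come in close pairs, need no special treatment.
\end{remark}

\subsection{Proof of Lemma \ref{lem:comparison}}
For $\nu\in\Gamma$, set $R(\nu)=(\nu^2-L)^{-1}$ and $R_0(\nu)=(\nu^2-L_0)^{-1}$.

\begin{Lemma}\label{lem:resolvent}
For all $\nu\in\Gamma$ we have $\|R(\nu)-R_0(\nu)\|_{1\to\infty}\leq C|\nu|^{-2}$.
\end{Lemma}

\begin{proof}
The $\nu_j$ and $\omega_k$ are real, have no finite accumulation point, and differ from $c$. Hence they stay at a distance $\delta>0$ from $\Gamma$. For $x\geq0$ and $\nu\in\Gamma$ we have $|\nu+x|\geq|\nu|$, and so $|\nu^2-x^2|\geq|\nu|\,|\nu-x|$. In particular,
\[
\|R(\nu)\|_{2\to2}\leq\frac1{\delta|\nu|}\leq\frac1\delta .
\]
Next, expand $R_0(\nu)f=\sum_k(\nu^2-\omega_k^2)^{-1}\langle f,e_k\rangle e_k$ and recall that $|e_k|^2=\frac1{2\pi}$. Parseval's identity and the Cauchy--Schwarz inequality give
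\[
\|R_0(\nu)\|_{1\to2}^2,\ \|R_0(\nu)\|_{2\to\infty}^2
\leq\frac1{2\pi|\nu|^2}\sum_{k\in\Z}\frac1{|\nu-\omega_k|^2}\leq\frac C{|\nu|^2}.
\]
The last sum is bounded because its terms are at most $\delta^{-2}$ and each interval $[n,n+1)$ contains $\omega_k$ for at most two values of $k$. Finally, the resolvent identity $R-R_0=R_0aR=RaR_0$, used twice, yields
\[
R-R_0=R_0\,(a+aRa)\,R_0 .
\]
The middle factor is bounded on $L^2(\Sone)$ uniformly in $\nu$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
We may assume that $F\in L^2(\Gamma)$. On $[0,\infty)$ write $F=F_-+F_+$, where $F_-=F\mathbf 1_{[0,c]}$. Only finitely many $\nu_j$ and $\omega_k$ lie in $[0,c]$, and the corresponding eigenfunctions are bounded. Therefore
\[
\|F_-(\sqrt L)\|_{1\to\infty}+\|F_-(\sqrt{L_0})\|_{1\to\infty}\leq C\max_{[0,c]}|F| .
\]
To handle $F_+$, consider
\[
T=\frac1{2\pi i}\int_\Gamma F(\nu)\big(R(\nu)-R_0(\nu)\big)\,2\nu\,d\nu .
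\]
By Lemma \ref{lem:resolvent} and the Cauchy--Schwarz inequality, the integral converges absolutely in the norm $\|\cdot\|_{1\to\infty}$, hence also in $\|\cdot\|_{2\to2}$, and
\[
\|T\|_{1\to\infty}\leq C\int_\Gamma\frac{|F(\nu)|}{|\nu|}\,|d\nu|\leq C\|F\|_{L^2(\Gamma)} .
\]
It remains to identify $T$. For all $j$ and $k$,
\begin{align*}
\langle Te_k,\psi_j\rangle
&=\frac{\langle e_k,\psi_j\rangle}{2\pi i}\int_\Gamma F(\nu)\bigg(\frac{2\nu}{\nu^2-\nu_j^2}-\frac{2\nu}{\nu^2-\omega_k^2}\bigg)d\nu\\
&=\big(F_+(\nu_j)-F_+(\omega_k)\big)\langle e_k,\psi_j\rangle .
\end{align*}
Here the residue theorem applies because the integrand is $O(|\nu|^{-3})$ at infinity in $\Omega$. Since $\{e_k\}$ and $\{\psi_j\}$ are both orthonormal bases, we conclude that $T=F_+(\sqrt L)-F_+(\sqrt{L_0})$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $z$ with $\Re z>0$ and consider the entire function $F(\nu)=e^{-\Re z}I_\nu(z)$. No constant below depends on $z$. Schl\"afli's formula \cite[\S6.22\,(4)]{W}, valid for all $\nu\in\C$, states that $F=G-D$, where
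\begin{equation}\label{eq:schlafli}
G(\nu)=\frac1{2\pi}\int_{-\pi}^{\pi}p(s)e^{-i\nu s}\,ds,\qquad
D(\nu)=\frac{\sin\pi\nu}{\pi}\int_0^\infty q(s)e^{-\nu s}\,ds,
\end{equation}
with $p(s)=e^{z\cos s-\Re z}$ and $q(s)=e^{-z\cosh s-\Re z}$. All we need to know about these weights is that $|p|\leq1$, $|q|\leq1$, $p$ is even and $q$ is integrable.

\begin{Lemma}\label{lem:bessel}
We have $|F|\leq2$ on $[0,\infty)$, $|F|\leq C$ on $\overline\Omega$, and $\|F\|_{L^2(\Gamma)}\leq C$.
\end{Lemma}

\begin{proof}
By \eqref{eq:schlafli}, $|G(\nu)|\leq e^{\pi|\Im\nu|}$ for all $\nu$, and $|D(\nu)|\leq|\sin\pi\nu|/(\pi\Re\nu)$ for $\Re\nu>0$. This gives the two pointwise bounds. It also shows that $|D(\nu)|\leq C/|\nu|$ on $\Gamma$, so that $\|D\|_{L^2(\Gamma)}\leq C$. On the vertical side of $\Gamma$ the function $G$ is bounded. On the horizontal sides, Plancherel's theorem gives
\[
\int_\R|G(\xi\pm i)|^2\,d\xi=\frac1{2\pi}\int_{-\pi}^{\pi}|p(s)|^2e^{\pm2s}\,ds\leq e^{2\pi}.\qedhere
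\]
\end{proof}

We turn to the Aharonov--Bohm term, following \cite{FZZ,GYZZ}.

\begin{Lemma}\label{lem:ab}
We have $\|F(\sqrt{L_0})\|_{1\to\infty}\leq C$.
\end{Lemma}

\begin{proof}
It suffices to find a function $m$ on $\Sone$, with $|m|\leq C$, whose Fourier coefficients $\frac1{2\pi}\int_{-\pi}^\pi m(\theta)e^{-ik\theta}d\theta$ are the numbers $F(\omega_k)$. Indeed, $F(\sqrt{L_0})$ then has the kernel $\frac1{2\pi}g(\theta)m(\theta-\theta')\overline{g(\theta')}$.

Since $G$ is even, the numbers $G(\omega_k)=G(k+\alpha)$ are the Fourier coefficients of the function $p(\theta)e^{-i\alpha\theta}$, $|\theta|<\pi$, which is bounded by $1$. If $\alpha=0$, all the $D(\omega_k)$ vanish and we are done.

Let $0<\alpha<1$. Then $\sin\pi\omega_k$ equals $(-1)^k\sin\pi\alpha$ for $k\geq0$, and the opposite of this for $k<0$. Summing two geometric series, we find for $s>0$
\begin{align*}
b(s,\theta):=\sum_{k\in\Z}\sin(\pi\omega_k)\,e^{-\omega_ks}e^{ik\theta}
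&=\sin(\pi\alpha)\bigg(\frac{e^{-\alpha s}}{1+e^{-s+i\theta}}+\frac{e^{-(1-\alpha)s-i\theta}}{1+e^{-s-i\theta}}\bigg)\\
&=\sin(\pi\alpha)\,\frac{\cosh((1-\alpha)s)+e^{-i\theta}\cosh(\alpha s)}{\cosh s+\cos\theta}.
\end{align*}
Put $d=|1+e^{-i\theta}|$. The denominator equals $\cosh s-1+\frac12d^2$, which is at least $\frac12(s^2+d^2)$. Subtracting from the numerator its value at $s=0$, we get
\[
|b(s,\theta)|\leq\frac{2d}{s^2+d^2}+\frac{\cosh((1-\alpha)s)+\cosh(\alpha s)-2}{\cosh s-1}.
\]
The integral of the first term over $s>0$ is at most $\pi$. The second term does not depend on $\theta$, is bounded near $s=0$, and decays exponentially. Hence $\int_0^\infty|b(s,\theta)|\,ds\leq C$. The function $\frac1\pi\int_0^\infty q(s)b(s,\theta)\,ds$ is therefore bounded by $C$, and by Fubini's theorem its Fourier coefficients are the $D(\omega_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
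Lemmas \ref{lem:comparison}, \ref{lem:bessel} and \ref{lem:ab} give $\|F(\sqrt L)\|_{1\to\infty}\leq C$, that is,
\[
\|K(z)\|_{1\to\infty}\leq Ce^{\Re z}\qquad\text{for all }\Re z>0 .
\]
We insert this bound in \eqref{eq:representation}. For $\Re\tau>0$,
\begin{equation}\label{eq:gauss}
\big|e^{-\frac{r^2+\rho^2}{4\tau}}\big|\,e^{\Re\frac{r\rho}{2\tau}}=e^{-(r-\rho)^2\Re\frac1{4\tau}}\leq1 ,
\end{equation}
and consequently
\[
|\langle e^{-\tau\LL}u,v\rangle|\leq\frac C{|\tau|}\,\|u\|_{L^1(\R^2)}\|v\|_{L^1(\R^2)},\qquad u,v\in C_c(\R^2).
\]
By the spectral theorem, $e^{-(\varepsilon+it)\LL}\to e^{-it\LL}$ strongly as $\varepsilon\downarrow0$. The inequality thus holds for $\tau=it$, $t\neq0$. It extends by density to $u=u_0\in L^1\cap L^2$, and taking the supremum over $v$ with $\|v\|_{L^1}\leq1$ yields \eqref{eq:main}.
\end{proof}

\appendix
\section{The representation formula}\label{sec:appendix}

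For $\nu\geq0$, let $h_\nu$ be the self-adjoint operator on $L^2(\R_+,r\,dr)$ associated with the closure of the form
\[
Q_\nu(w)=\int_0^\infty\Big(|w'|^2+\frac{\nu^2}{r^2}|w|^2\Big)r\,dr,\qquad w\in C_c^\infty(0,\infty).
\]
We quote two classical facts. First, the Hankel transform $w\mapsto\int_0^\infty J_\nu(\lambda r)w(r)\,r\,dr$ is a unitary involution of $L^2(\R_+,r\,dr)$ that turns $h_\nu$ into multiplication by $\lambda^2$. See \cite[Sections 1 and 5]{BDG}, where the operator is conjugated by $r^{1/2}$. Second, Weber's integral \cite[\S13.31\,(1)]{W} reads
\begin{equation}\label{eq:weber}
\int_0^\infty e^{-\tau\lambda^2}J_\nu(\lambda r)J_\nu(\lambda\rho)\,\lambda\,d\lambda
=\frac1{2\tau}\,e^{-\frac{r^2+\rho^2}{4\tau}}I_\nu\Big(\frac{r\rho}{2\tau}\Big),\qquad\Re\tau>0 .
\end{equation}
Together they say that the right-hand side of \eqref{eq:weber} is the kernel of $e^{-\tau h_\nu}$.

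The map $u\mapsto(u_j)_{j\geq1}$, with $u_j(r)=\langle u(r,\cdot),\psi_j\rangle$, identifies $L^2(\R^2)$ with $\bigoplus_jL^2(\R_+,r\,dr)$. If $u\in C_c^\infty(\R^2\setminus\{0\})$, then $u_j\in C_c^\infty(0,\infty)$, and \eqref{eq:transversality} and \eqref{eq:form} give
\[
Q(u)=\int_0^\infty\Big(\|\partial_ru\|_{L^2(\Sone)}^2+\frac1{r^2}\|\sqrt L\,u\|_{L^2(\Sone)}^2\Big)r\,dr=\sum_jQ_{\nu_j}(u_j).
\]
So $Q$ is a restriction of the closed form of $\bigoplus_jh_{\nu_j}$, and in particular it is nonnegative and closable. The finite sums of functions $w(r)\psi_j(\theta)$ with $w\in C_c^\infty(0,\infty)$ are a core for that closed form. They lie in the domain of the closure of $Q$, as one sees by approximating $\psi_j$ in $H^1(\Sone)$ by smooth functions. Hence $\LL=\bigoplus_jh_{\nu_j}$, and for $u,v\in C_c(\R^2)$
\[
\langle e^{-\tau\LL}u,v\rangle=\sum_j\frac1{2\tau}\int_0^\infty\!\!\int_0^\infty e^{-\frac{r^2+\rho^2}{4\tau}}I_{\nu_j}\Big(\frac{r\rho}{2\tau}\Big)u_j(\rho)\overline{v_j(r)}\,r\rho\,dr\,d\rho .
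\]
The first bound of Lemma \ref{lem:bessel} and \eqref{eq:gauss} show that these kernels are bounded by $1/|\tau|$. Moreover, $\sum_j|u_j(\rho)v_j(r)|\leq\|u(\rho,\cdot)\|_{L^2}\|v(r,\cdot)\|_{L^2}$, which is bounded and compactly supported. We may therefore sum under the integral sign, and this proves \eqref{eq:representation}.

\end{document}
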